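\documentclass{amsart}
\usepackage{amssymb}
\input xy
\xyoption{all}
\newcommand{\Ps}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\OO}{\mathcal{O}}
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dR}{dR}
\DeclareMathOperator{\MW}{MW}

\begin{document}
\title[Monomial deformations of Fermat hypersurfaces]{A short proof that
monomial deformations of Fermat hypersurfaces are hypergeometric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Along a monomial deformation of a Fermat hypersurface in a weighted projective
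space, the variation of the zeta-function is governed by a deformation matrix.
Kloosterman showed that its entries are generalized hypergeometric functions. We
derive this, with all parameters and constants, from a three-term relation and
Taylor's formula. One estimate on factorials then gives the compatibility with
Frobenius. Neither step uses a comparison theorem, a duality or a Betti number.

The standard basis of the cohomology is not needed for the proof. We obtain it
afterwards, together with the factorization of the zeta-function.
\end{abstract}
\maketitle

\section{Introduction}\label{SecInt}

The zeta-function of the Dwork quintic
\[ x_0^5+x_1^5+x_2^5+x_3^5+x_4^5+\lambda x_0x_1x_2x_3x_4=0 \]
over a finite field splits into many small factors. Candelas, de la Ossa and
Rodriguez-Villegas \cite{COV} related these to solutions of the Picard-Fuchs
equation. The general principle goes back to Dwork \cite{Dwork} and Katz
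\cite{Katz}: Frobenius on a member of a pencil is determined by Frobenius on one
fiber and by a fundamental solution $A(\lambda)$ of that equation. Kloosterman
\cite{Klo} determined $A(\lambda)$ for all monomial deformations of Fermat
hypersurfaces. Our purpose is to give a simpler proof of his theorem.

Let $n\geq1$, and let $d$, $w_0,\dots,w_n$ and $d_0,\dots,d_n$ be positive
integers with $w_id_i=d$. Let $a=(a_0,\dots,a_n)$ be a vector of non-negative
integers with $\sum w_ia_i=d$. We consider the hypersurface $X_\lambda$ in
$\Ps(w_0,\dots,w_n)$ defined by
\[ F_\lambda:=\sum_{i=0}^n x_i^{d_i}+\lambda x^a, \]
and its complement $U_\lambda$. Fix a power $q$ of a prime $p\nmid d$. We assume
that all $d_i\geq 2$, since otherwise the matrix $A(\lambda)$ is empty.

\subsection{The cohomology and its standard basis}
An \emph{exponent} is a vector $u\in\Z_{>0}^{n+1}$ whose \emph{degree}
$|u|:=\sum u_i/d_i$ is an integer. It is \emph{admissible} if $u_i<d_i$ for all
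$i$. (The corresponding monomial type in \cite{Klo} is $(w_iu_i \bmod d)_i$, and
$u_i=k_i+1$ in the notation used there.) With $\one=(1,\dots,1)$, put
\[ \omega_u:=\frac{x^{u-\one}}{F_\lambda^{|u|}}\,\Omega,\qquad
\Omega:=\sum_i(-1)^iw_ix_i\,\dd x_0\wedge\dots\wedge\widehat{\dd x_i}\wedge
\dots\wedge \dd x_n, \]
and write $\omega_u^0$ for this form at $\lambda=0$. We denote algebraic de Rham
cohomology by $H_{\dR}$ and Monsky-Washnitzer cohomology by $H_{\MW}$.

\begin{Prop}\label{PrpBasis}
Let $\lambda\in\Z_q$, and suppose that the reduction of $X_\lambda$ modulo $p$
is quasi-smooth. Then the $\omega_u$ with $u$ admissible form a basis of
$H^n_{\dR}(U_\lambda)$ and of $H^n_{\MW}(U_\lambda)$.
\end{Prop}

This is the basis of \cite[Proposition 1.1]{Klo}; statements in \cite{Klo} are
numbered as in the arXiv version. We prove it after the main theorem.

\subsection{The deformation matrix}
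Let $L:=\bigoplus d_i\Z\subset\Z^{n+1}$ and let $d'$ be the order of $a$ modulo
$L$. Put
\[ \alpha_i:=\frac{a_i}{d_i},\qquad b_i:=d'\alpha_i\in\Z,\qquad
z:=(-\lambda)^{d'}\prod_{a_i\neq0}\alpha_i^{b_i}. \]
Thus $\sum\alpha_i=1$ and $\sum b_i=d'$. Let $A(\lambda)$ be the solution of the
Picard-Fuchs equation which is the identity at $\lambda=0$. In other words, it is
the horizontal map from the cohomology of $U_\lambda$ to that of $U_0$ (see
Proposition~\ref{PrpTaylor}). The main theorem is the following.

\begin{Thm}\label{ThmHG}
Let $u$ be admissible and write $A(\lambda)\omega_u=\sum_m c_m(\lambda)\omega_m^0$,
with $m$ running over the admissible exponents. Then $c_m=0$ unless there is a
$j_0\in\{0,\dots,d'-1\}$ such that $v:=u+j_0a$ is congruent to $m$ modulo $L$.
In that case write $v_i=m_i+r_id_i$. Then
\[ c_m(\lambda)=c_0\,\lambda^{j_0}\;{}_{d'}F_{d'-1}\left(
\begin{array}{ll}
\frac{v_i+sd_i}{a_id'} & (0\leq i\leq n,\ 0\leq s<b_i)\\[5pt]
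\frac{j_0+s}{d'} & (1\leq s\leq d',\ s\neq d'-j_0)
\end{array};\,z\right), \]
where
\[ c_0=\frac{(-1)^{j_0}\,(|m|-1)!}{j_0!\,(|u|-1)!}
\prod_i\Bigl(\frac{m_i}{d_i}\Bigr)_{r_i}. \]
\end{Thm}

The next statement shows that this is the matrix which transports Frobenius.

\begin{Thm}\label{ThmFrob}
Let $\lambda$ be an element of positive valuation in a finite extension of
$\Q_q$. Then $U_\lambda$ and $U_0$ have the same Monsky-Washnitzer complex, and
the $\omega_m^0$ with $m$ admissible form a basis of its $n$-th cohomology. The
series $c_m$ converge at $\lambda$, and the identity map of the complex sends the
class of $\omega_u$ to $\sum c_m(\lambda)\omega_m^0$. If this map is again
denoted by $A(\lambda)$, then the following diagram commutes:
\[\xymatrix{H^n_{\MW}(U_{\lambda^q}) \ar[r]^{\Frob_q^*} \ar[d]_{A(\lambda^q)}&
H^n_{\MW}(U_\lambda) \ar[d]^{A(\lambda)} \\
H^n_{\MW}(U_0) \ar[r]^{\Frob_q^*} & H^n_{\MW}(U_0).}\]
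\end{Thm}

Together these two theorems give \cite[Theorem 1.3]{Klo} in its explicit form
\cite[Lemma 5.1, Proposition 5.3]{Klo}, as well as \cite[Proposition 4.1]{Klo}.
The introduction of \cite{Klo} has $d$ in place of $d'$ and the opposite sign
for $j_0$. We follow Proposition 5.3 there, which is the correct version (see
Example~\ref{Exa}).

\subsection{Splitting of the zeta-function}
Let $M:=\Z^{n+1}/(L+\Z a)$, a finite group killed by $d$. Two exponents are
\emph{strongly equivalent} if they have the same image in $M$. They are
\emph{weakly equivalent} if their images lie in the same orbit of $(\Z/d\Z)^*$.

\begin{Thm}\label{ThmFac}
Let $\lambda$ be as in Proposition~\ref{PrpBasis} and let $u$ be admissible. Then
$\Frob_q^*\omega_u$ is a combination of the $\omega_m$ with $m$ admissible and
$m=qu$ in $M$.

In particular, if $\lambda^q=\lambda$, then the characteristic polynomial of
Frobenius on $H^n_{\MW}(U_\lambda)$ has one factor in $\Q_q[T]$ for each weak
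equivalence class, of degree the number of admissible exponents in the class. If
$q\equiv1\bmod d$, the same holds for strong equivalence classes.
\end{Thm}

This contains \cite[Theorems 1.4 and 6.4]{Klo}. We do not revisit the results of
\cite{Klo} on Poincar\'e duality, Jacobi sums, motives or the rationality of the
factors.

\subsection{Earlier proofs}
Kloosterman expands $\omega_u$ in powers of $\lambda$, reduces each term on the
Fermat fiber, and computes the quotient of consecutive coefficients. To give this
calculation its meaning he uses the theorems of Steenbrink \cite{Ste} and of
Baldassarri and Chiarellotto \cite{BC} to describe the cohomology. He further
uses a rewriting argument and a dimension result from \cite{Katz} to get the
basis, and three more results from \cite{Katz} to identify the expansion with
$A(\lambda)$.

The closest later work is that of Adolphson and Sperber \cite[Theorem 4.7]{AS}.
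They obtain the same kind of series for deformations of Delsarte polynomials.
They work in Dwork's twisted module, using its dual space and a Koszul complex,
and refer to the literature for the relation with de Rham cohomology. Negishi
\cite{Neg} identifies the Gauss-Manin connection by means of GKZ systems and a
comparison theorem for $\mathcal D$-modules. Katz \cite{KatzAno} uses
hypergeometric sheaves, and Movasati \cite{Mov} gives Taylor series of complex
periods near the Fermat point.

Our proofs of Theorems~\ref{ThmHG} and~\ref{ThmFrob} quote none of these results.
After multiplying $\omega_u$ by $(|u|-1)!$, a presentation of the top cohomology
can be read off from its definition, and the connection becomes a shift of the
exponent. Taylor's formula then writes down $A(\lambda)$, and nothing has to be
known about the cohomology of any fiber except $U_0$. The factorials are those
of the dictionary between Dwork's theory and de Rham cohomology \cite{Katz}, and
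the resulting series \eqref{eqTaylor} is Dwork's multiplication by
$\exp(-\lambda x^a)$, see \cite{Dwork} and \cite[Section 2]{AS}. So the series is
classical. What we contribute is a direct route to it and to its $p$-adic
meaning. Other borrowed ideas are credited where they occur.

Section~\ref{SecNot} contains the notation. In Section~\ref{SecDR} we present
the cohomology by generators and relations, and in Section~\ref{SecDef} we prove
Theorem~\ref{ThmHG}. Section~\ref{SecMW} proves Theorem~\ref{ThmFrob}.
Section~\ref{SecEq} proves Proposition~\ref{PrpBasis} and Theorem~\ref{ThmFac};
only there do we quote a theorem, namely that of \cite{BC}.

\section{Notation}\label{SecNot}

We write $F:=F_0$ and $w:=\sum w_i$, and $e_0,\dots,e_n$ for the unit vectors of
$\Z^{n+1}$. We use the symbols $(y)_r:=y(y+1)\cdots(y+r-1)$ and
\[ {}_{k}F_{k-1}\left(\begin{array}{c}\mu_1\ \dots\ \mu_k\\
\nu_1\ \dots\ \nu_{k-1}\end{array};z\right):=
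\sum_{l\geq0}\frac{\prod(\mu_i)_l}{\prod(\nu_i)_l}\,\frac{z^l}{l!}. \]
For every exponent $u$ put
\[ [u]:=(|u|-1)!\,\omega_u,\qquad [u]_0:=(|u|-1)!\,\omega_u^0. \]
The same symbols denote the cohomology classes of these forms.

Give $x_i$ and $\dd x_i$ weight $w_i$, and let $\iota$ be contraction with the
Euler field $\sum w_ix_i\partial_i$. Then
$\Omega=\iota(\dd x_0\wedge\dots\wedge\dd x_n)$. Put
$\theta_i:=(-1)^i\dd x_0\wedge\dots\wedge\widehat{\dd x_i}\wedge\dots\wedge\dd x_n$.

Let $\Lambda$ be a $\Q$-algebra and $\lambda\in\Lambda$. The de Rham complex
$C_\lambda^\bullet$ of $U_\lambda$ consists of the forms of $\Lambda[x,1/F_\lambda]$
over $\Lambda$ that have weight zero and are killed by $\iota$. For $\Ps^n$ this
is the usual complex. In general it is the invariant part of the complex of the
cover $x_i=y_i^{w_i}$, which is the definition in \cite{Klo}. Indeed, the
polynomial forms in $y$ that are invariant under $\prod\mu_{w_i}$ are exactly the
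polynomial forms in $x$.

\section{De Rham cohomology}\label{SecDR}

\begin{Lem}\label{LemPres}
The $\Lambda$-module $H^n_{\dR}(U_\lambda)$ is presented by the generators $[u]$,
one for each exponent, and the relations
\begin{equation}\label{eqRel}
[u+d_ie_i]=\frac{u_i}{d_i}\,[u]-\lambda\alpha_i\,[u+a].
\end{equation}
Here $0\leq i\leq n$, and $u$ runs over the integer vectors with $|u|\in\Z$,
$u_i\geq0$ and $u_j>0$ for $j\neq i$. Terms with $u_i=0$ or $\alpha_i=0$ as a
factor are omitted.
\end{Lem}

\begin{proof}
Every $\eta\in C_\lambda^k$ equals
$\iota\bigl(\frac1d\frac{\dd F_\lambda}{F_\lambda}\wedge\eta\bigr)$. So
$C_\lambda^k$ is the image under $\iota$ of the $(k+1)$-forms of weight zero.
Hence $C^{n+1}_\lambda=0$, the module $C^n_\lambda$ consists of the $g\Omega$ with
$g$ of weight $-w$, and $C_\lambda^{n-1}$ is spanned by the $g\,\iota\theta_i$ with
$g$ of weight $w_i-w$. Thus $C_\lambda^{n-1}$ is spanned by the forms
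\[ \eta_{u,i}:=\frac{(|u|-1)!}{d_i}\,\frac{x^{u-\one+e_i}}{F_\lambda^{|u|}}\,
\iota\theta_i, \]
with $u$ and $i$ as in the statement. In weight zero Cartan's formula gives
$\dd\iota=-\iota\dd$, so $\dd(g\,\iota\theta_i)=-(\partial_ig)\Omega$. Therefore
\begin{equation}\label{eqPrim}
\dd\eta_{u,i}=[u+d_ie_i]-\frac{u_i}{d_i}[u]+\lambda\alpha_i[u+a].
\end{equation}

By the definition of a ring of fractions, $C_\lambda^n$ is generated by the $[u]$,
subject only to the relations $G/F_\lambda^t=GF_\lambda/F_\lambda^{t+1}$. These
read $|u|\,[u]=\sum_i[u+d_ie_i]+\lambda[u+a]$. As this is the sum of
\eqref{eqRel} over all $i$, no further relations are needed.
\end{proof}

\begin{Lem}\label{LemFermat}
The $[m]_0$ with $m$ admissible form a basis of $H^n_{\dR}(U_0)$. If $v$ is an
exponent and $d_i\mid v_i$ for some $i$, then $[v]_0=0$. Otherwise
$v=m+\sum r_id_ie_i$ with $m$ admissible and $r_i\geq0$, and
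\[ [v]_0=\prod_i\Bigl(\frac{m_i}{d_i}\Bigr)_{r_i}[m]_0. \]
\end{Lem}

\begin{proof}
For $\lambda=0$ the relations are $[u+d_ie_i]_0=(u_i/d_i)[u]_0$. Applying them
repeatedly gives both formulas. Conversely, the formulas define a map from the
free module on all exponents to the free module on the admissible ones. This map
fixes the admissible exponents, and it respects the relations because
$(y)_{r+1}=(y+r)(y)_r$.
\end{proof}

\section{Computation of the deformation matrix}\label{SecDef}

Take $\Lambda=\Q[\lambda]$. Put $H:=H^n_{\dR}(U_\lambda)$, and let $H_0$ be
$H^n_{\dR}(U_0)$ over $\Q$. Differentiation of forms with respect to $\lambda$
commutes with $\dd$ and $\iota$, and it induces the Gauss-Manin connection
$\nabla$ on $H$. Since $|u+a|=|u|+1$, we have
\begin{equation}\label{eqShift} \nabla[u]=-[u+a]. \end{equation}

\begin{Prop}\label{PrpTaylor}
There is a unique $\Q[\lambda]$-linear map $A=A(\lambda)\colon H\to H_0[[\lambda]]$
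such that $\frac{\dd}{\dd\lambda}A\omega=A\nabla\omega$ and
$(A\omega)|_{\lambda=0}=\omega|_{\lambda=0}$ for all $\omega$. It satisfies
\begin{equation}\label{eqTaylor}
A[u]=\sum_{j\geq0}\frac{(-\lambda)^j}{j!}\,[u+ja]_0.
\end{equation}
\end{Prop}

\begin{proof}
The two conditions are equivalent to Taylor's formula
$A\omega=\sum_j\frac{\lambda^j}{j!}(\nabla^j\omega)|_{\lambda=0}$. This map is
$\Q[\lambda]$-linear by the Leibniz rule. Now use \eqref{eqShift}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmHG}]
By Lemma~\ref{LemFermat}, the $j$-th term of \eqref{eqTaylor} contributes to
$[m]_0$ only if $u+ja\equiv m\bmod L$. This gives the vanishing statement.

If such $j$ exist, they are the $j_0+ld'$ with $l\geq0$. For these we have
$u+ja=m+\sum(r_i+lb_i)d_ie_i$, and
\[ \Bigl(\frac{m_i}{d_i}\Bigr)_{r_i+lb_i}=\Bigl(\frac{m_i}{d_i}\Bigr)_{r_i}
\Bigl(\frac{v_i}{d_i}\Bigr)_{lb_i},\qquad j!=j_0!\,(j_0+1)_{ld'}. \]
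Hence Lemma~\ref{LemFermat} gives
\[ c_m(\lambda)=c_0\lambda^{j_0}\sum_{l\geq0}
\frac{\prod_i(v_i/d_i)_{lb_i}}{(j_0+1)_{ld'}}\,(-\lambda)^{ld'}. \]
Apply $(y)_{lb}=b^{lb}\prod_{s=0}^{b-1}\bigl(\frac{y+s}{b}\bigr)_l$ to the
numerator and the denominator. The powers of $b_i$, $d'$ and $-\lambda$ combine
to $z^l$. One factor of the denominator is $(1)_l=l!$, and the remaining factors
give the parameters in the statement.
\end{proof}

\begin{Rem}
The differential equation is equally visible. By \eqref{eqShift}, relation
\eqref{eqRel} reads $[u+d_ie_i]=(u_i/d_i+\alpha_i\lambda\nabla)[u]$. Since
$d'a=\sum b_id_ie_i$, we get the hypergeometric equation
\[ (-\nabla)^{d'}[u]=\prod_i\Bigl(\frac{u_i}{d_i}+\alpha_i\lambda\nabla\Bigr)_{b_i}[u]. \]
\end{Rem}

\begin{Exa}\label{Exa}
For $x_0^3+x_1^3+x_2^3+\lambda x_0x_1x_2$, take $u=(2,2,2)$ and $m=(1,1,1)$. Then
$j_0=2$ and $v=(4,4,4)$, so
$c_m=\frac{\lambda^2}{54}\,{}_2F_1(\frac43,\frac43;\frac53;-\frac{\lambda^3}{27})$,
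as in \cite{Klo}.

For $x_0^4+x_1^4+x_2^4+\lambda x_0^2x_1^2$ we have $d'=2$, and $u=m=(2,1,1)$
gives $c_m=(1-\lambda^2/4)^{-1/4}$. This is not a power of $\lambda$ times a
series in $\lambda^4$, so $d'$ cannot be replaced by $d$ in Theorem~\ref{ThmHG}.
\end{Exa}

\section{Monsky-Washnitzer cohomology}\label{SecMW}

Let $K$ be a finite extension of $\Q_q$ with ring of integers $\OO$ and
valuation $\ord$, where $\ord p=1$. Take $\Lambda=K$ and $\lambda\in\OO$. If
$\eta$ is a polynomial form, we say that $\eta/F_\lambda^t$ has pole order at
most $t$, and we let $\ord(\eta/F_\lambda^t)$ be the least valuation of a
coefficient of $\eta$. This is well defined by Gauss' lemma, and $\dd$ does not
decrease it.

We recall the definition of the Monsky-Washnitzer complex $C_\lambda^\dagger$
(cf.\ \cite{Put}). It is the subcomplex of the completion of $C_\lambda^\bullet$
consisting of the \emph{overconvergent} sums $\sum_t\xi_t$. These are the sums in
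which $\xi_t\in C^\bullet_\lambda$ has pole order at most $t$, and
$\ord\xi_t\geq\epsilon t-c$ for some $\epsilon>0$ and $c$ independent of $t$. We
have $F_{\lambda^q}(x^q)\equiv F_\lambda^q\bmod p$. So the substitution
$x_i\mapsto x_i^q$ defines a continuous $K$-linear map of complexes
$\Frob_q^*\colon C^\dagger_{\lambda^q}\to C^\dagger_\lambda$.

For $\xi\in C_0^n$ let $\rho(\xi)$ be the unique combination of the $\omega_m^0$,
$m$ admissible, that is cohomologous to $\xi$ in $C_0^\bullet$. Logarithmic
bounds like the following one are familiar from point counting \cite{AKR,PT}. On
the Fermat fiber the proof is elementary.

\begin{Lem}\label{LemLog}
There is a constant $B$ with the following property. If $\xi\in C^n_0$ has pole
order at most $t$, then $\xi=\rho(\xi)+\dd\eta$, where $\eta$ has pole order at
most $t$, and where $\eta$ and the coefficients of $\rho(\xi)$ have valuation at
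least $\ord\xi-B\log(t+1)$.
\end{Lem}

\begin{proof}
By linearity we may assume that $\xi=[v]_0/(t-1)!$ with $|v|=t$. Reduce $[v]_0$
as in Lemma~\ref{LemFermat}, keeping the primitives \eqref{eqPrim}. Suppose that
the $i$-th coordinate has been lowered $r_i$ times, for each $i$. We have then
reached a form $\prod(v'_i/d_i)_{r_i}[v']_0$ with $|v'|=t-\sum r_i$. Either $v'$
is admissible, or the next step produces a primitive $\prod(v'_i/d_i)_{r_i}\,\eta_{u,k}$
with $|u|=|v'|-1$.

For $y\in\Z_p$ we have $(y)_r/r!=\binom{y+r-1}{r}\in\Z_p$, and the $d_i$ are units
in $\Z_p$. So in both cases the coefficient is divisible in $\Z_p$ by
$r_0!\cdots r_n!\,s!$, where $\sum r_i+s$ is $t-1$ or $t-2$. Legendre's formula
gives $\ord N!=N/(p-1)+O(\log(N+2))$. Hence the quotient of this product by
$(t-1)!$ has valuation at least $-B\log(t+1)$.
\end{proof}

\begin{Prop}\label{PrpMW}
The class of an overconvergent $n$-form $\sum\xi_t$ in $H^n_{\MW}(U_0)$ is
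$\sum\rho(\xi_t)$. The $\omega_m^0$ with $m$ admissible form a basis of this space.
\end{Prop}

\begin{proof}
By Lemma~\ref{LemLog} the sum $\sum\rho(\xi_t)$ converges, and the sum of the
primitives is overconvergent. It remains to prove linear independence.

Suppose that $\xi=\sum k_m\omega_m^0$ equals $\dd\eta$ with $\eta$ overconvergent.
Let $\eta_{\leq T}$ be the $T$-th partial sum of $\eta$. For large $T$ the form
$\xi-\dd\eta_{\leq T}\in C_0^n$ has pole order at most $T+1$. It equals
$\dd(\eta-\eta_{\leq T})$, so its valuation is at least $\epsilon T-c$. Its image
under $\rho$ is $\xi$. Hence $\ord k_m\geq\epsilon T-c-B\log(T+2)$ for all large
$T$, and $k_m=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmFrob}]
As $\ord\lambda>0$, the polynomials $F_\lambda$ and $F$ have the same reduction,
so $C_\lambda^\bullet$ and $C_0^\bullet$ have the same completion. The binomial
series
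\[ \frac1{F_\lambda^t}=\sum_{j\geq0}\binom{t+j-1}{j}\frac{(-\lambda x^a)^j}{F^{t+j}} \]
shows that $C_\lambda^\dagger\subset C_0^\dagger$, and the reverse inclusion
follows by symmetry. Multiplying the series by $(t-1)!\,x^{u-\one}\Omega$, with
$t=|u|$, gives an identity of overconvergent forms
\[ [u]=\sum_{j\geq0}\frac{(-\lambda)^j}{j!}[u+ja]_0. \]
By Proposition~\ref{PrpMW} its class is the value of \eqref{eqTaylor} at
$\lambda$, and that series converges.

Finally, $C^\dagger_{\lambda^q}=C^\dagger_\lambda=C^\dagger_0$. The vertical
arrows of the diagram come from the identity of this complex. Both horizontal
arrows come from the substitution $x_i\mapsto x_i^q$. So the diagram commutes.
\end{proof}

\section{The standard basis \& equivalence relations}\label{SecEq}

Modulo forms of lower pole order, the spanning statement below concerns a
binomial complete intersection. Monomial bases of such rings are obtained in
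\cite{JLN} by following chains of reductions. The device of deleting one period
from such a chain comes from the theory of chip-firing \cite{BL}.

\begin{Prop}\label{PrpFree}
For $\Lambda=\Q[\lambda,1/(1-z)]$, the $[u]$ with $u$ admissible form a basis of
$H^n_{\dR}(U_\lambda)$.
\end{Prop}

\begin{proof}
By Lemma~\ref{LemPres} this module is $H\otimes\Lambda$. Since
$\Lambda\subset\Q[[\lambda]]$, the map $A$ extends to it. We have
$A[u]\equiv[u]_0\bmod\lambda$, so Lemma~\ref{LemFermat} gives linear independence.

To see that the admissible $[u]$ span, we use induction on the degree. Let $u$
be any exponent, and compute modulo the $[v]$ with $|v|<|u|$. If $u_i\geq d_i$,
then \eqref{eqRel} gives
\[ [u]\equiv-\lambda\alpha_i\,[u+a-d_ie_i]. \]
Call this a move of type $i$, and make moves as long as possible. If we reach an
admissible exponent, or make a move with $a_i=0$, we are done.

Otherwise the moves go on forever, inside the finite set of exponents of degree
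$|u|$. Every type $i$ with $a_i>0$ then occurs infinitely often, because all
other moves raise the $i$-th coordinate. Stop when each type $i$ has occurred at
least $b_i$ times, say at the exponent $v$. Now delete the first $b_i$ moves of
type $i$, for every $i$.

The remaining moves are still allowed. Indeed, before a surviving move of type
$i$ we have deleted exactly $b_i$ moves of that type, and at most $d'$ moves in
all. So the $i$-th coordinate has gained at least $b_id_i-d'a_i=0$. The shorter
sequence also ends at $v$, because $\sum b_i(a-d_ie_i)=0$. It gives
$[u]\equiv f[v]$ for some $f\in\Lambda$. The deleted factors have product $z$, so
the original sequence gives $[u]\equiv zf[v]$. Hence $(1-z)[u]\equiv0$, and
$[u]\equiv0$.
\end{proof}

\begin{Lem}\label{LemQS}
Over $\overline{\F}_q$, the hypersurface $X_\lambda$ is quasi-smooth if and only
if $z\neq1$.
\end{Lem}

\begin{proof}
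Since $p\nmid d$, quasi-smoothness means that the $\partial_iF_\lambda$ have no
common zero $x\neq0$. At such a zero $x_i^{d_i}=-\lambda\alpha_ix^a$ for all $i$,
and so $x^a\neq0$. Multiplying the $b_i$-th powers of these equations gives $z=1$.

Conversely, let $z=1$ and choose $x_i$ with $x_i^{d_i}=-\lambda\alpha_i$. Then
$(x^a)^{d'}=1$. The character $\zeta\mapsto\zeta^a$ of $\prod\mu_{d_i}$ has order
$d'$, so we can arrange that $x^a=1$. If $a_i>0$, then $x_i\neq0$ and
$x_i\partial_iF_\lambda=0$. If $a_i=0$, then $x_i=0$ and
$\partial_iF_\lambda=d_ix_i^{d_i-1}=0$. So $x$ is a non-zero common zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PrpBasis}]
By Lemma~\ref{LemQS}, $1-z$ is a unit in $\Z_q$. The presentation in
Lemma~\ref{LemPres} commutes with base change, so Proposition~\ref{PrpFree} gives
the statement for $H^n_{\dR}$.

For $H^n_{\MW}$ we use the following case of the theorem of Baldassarri and
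Chiarellotto \cite{BC}. If $Y\subset\Ps^n$ is a hypersurface that is smooth over
$\Z_q$, then the natural map from the de Rham cohomology of the generic fiber of
$\Ps^n\setminus Y$ to the Monsky-Washnitzer cohomology of its special fiber is an
isomorphism. The cover $Y\colon\sum y_i^d+\lambda\prod y_i^{w_ia_i}=0$ has the same
$\alpha_i$, and hence the same $z$, as $X_\lambda$. So it is smooth by
Lemma~\ref{LemQS}. Apply the theorem and take invariants under $\prod\mu_{w_i}$.
\end{proof}

The grading in the last proof is the decomposition under the diagonal
automorphisms of $F_\lambda$, which is also used in \cite{Klo,KatzAno,AS}. It
applies directly to each fiber, so no deformation is needed.

\begin{proof}[Proof of Theorem~\ref{ThmFac}]
Give $x_i$ and $\dd x_i$ the degree $e_i\in M$. Then $F_\lambda$ is homogeneous of
degree $0$. Since $M$ is finite, $C_\lambda^\dagger$ is the direct sum of its
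homogeneous parts. The differential preserves the degree, and the substitution
$x_i\mapsto x_i^q$ multiplies it by $q$. The form $\omega_m$ has degree $m$. So the
first assertion follows from Proposition~\ref{PrpBasis}.

As $q$ is a unit modulo $d$, Frobenius preserves the span of each weak
equivalence class. If $q\equiv1\bmod d$, it preserves the span of each strong
equivalence class. This gives the two factorizations.
\end{proof}

\end{document}
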